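\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Prob}[1]{\mathbf{P}\left\{#1\right\}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Rp}{\R_{++}^{d}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\cone}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\rhoH}{\rho_{\mathrm{H}}}
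\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\card}{card}

\begin{document}

\title{An integral test and exact laws of the iterated logarithm
for multidimensional renewal sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Let $\sM_t$ be the set of points in $\R_+^d$ at which the interpolated
  multiple sum of i.i.d.\ variables with a positive mean is at least $t$.
  Ilienko and Molchanov proved a law of the iterated logarithm for these
  sets. Under the same moment condition, we give a necessary and
  sufficient test for the boundary of $\sM_t$ to stay eventually within a
  prescribed envelope, whose width may depend on the direction. Assuming
  only a finite variance, we prove a functional law for the boundary and
  find the exact upper limits of the Hausdorff and symmetric difference
  distances to the limit shape. We also obtain Chung-type laws for both
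  distances in every dimension.
\end{abstract}

\section{Introduction}

The fluctuations of a renewal process mirror those of the underlying
random walk. We determine the precise size of the almost sure
fluctuations when the walk is indexed by $\NN^d$, $d\ge2$, so that the
renewal process becomes a family of random sets.

The coordinates of a vector $x$ are written $x^1,\dots,x^d$. Inequalities
between vectors and the operations $\wedge$, $\vee$ act coordinatewise.
We put $\bar1=(1,\dots,1)$, $\R_+^d=[0,\infty)^d$, $\Rp=(0,\infty)^d$ and
$|x|=x^1\cdots x^d$. The Euclidean norm is $\|x\|$, and $\lambda_d$ is
the Lebesgue measure.

Let $\xi_m$, $m\in\NN^d$, be independent copies of a random variable
$\xi$ with mean $\mu>0$ and variance $\sigma^2\in(0,\infty)$. The function
\[
  S_x=\sum_{m\in\NN^d}\xi_m\,\lambda_d\big((m-\bar1,m]\cap[0,x]\big),
  \qquad x\in\R_+^d,
\]
equals the multiple sum $\sum_{m\le n}\xi_m$ at a lattice point $n$ and
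is multilinear on each unit cube of the lattice. Ilienko and Molchanov
\cite{IM} introduced the \emph{renewal sets} $\sM_t$ and showed that
$t^{-1/d}\sM_t$ converges to $\sH$, where
\[
  \sM_t=\{x\in\R_+^d:\;S_x\ge t\},\qquad
  \sH=\{x\in\R_+^d:\;|x|\ge\mu^{-1}\}.
\]
Their law of the iterated logarithm (LIL) describes the rate of this
convergence. It is obtained by inverting LILs for multiple sums
\cite{Wich,Gut} and assumes Wichura's condition
\begin{equation}
  \label{W}
  \E\left[\xi^2\,\frac{\log^{d-1}|\xi|}{\log\log|\xi|}\right]<\infty.
\end{equation}

We sharpen the three parts of that law. The set-inclusion version
\cite[Th.~3.1]{IM} identifies a critical constant. We replace it by a
test which decides, for every regular envelope, whether the inclusions
eventually hold. The metric version \cite[Th.~3.3]{IM} only bounds the
upper limit of the symmetric difference distance. We compute this limit
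and dispense with \eqref{W} for both distances. Finally,
\cite[Th.~3.4]{IM} says that, for $\xi\ge0$, both distances are
$o(t^{-1/2})$ along a random sequence. We find the exact rate, without a
sign assumption.

The results are stated in Sections~\ref{sec:test} and~\ref{sec:metric}
and proved in Sections~\ref{sec:pf1} and~\ref{sec:pf2}. All of them rest
on a strong approximation of multiple sums, which is established in the
Appendix.

We write $\ln$ for the natural logarithm, $\log t=\max\{1,\ln t\}$,
$\log_2=\log\log$ and $\log_3=\log\log\log$. Positive constants $c$ and
$C$ may change from line to line, and in almost sure bounds they may be
random. The relation $\asymp$ means that the ratio of the two sides lies
between two such constants.

\section{Integral test for set inclusions}
\label{sec:test}

A \emph{sector} is a closed convex cone $\cone$ with non-empty interior
such that $\cone\setminus\{0\}\subset\Rp$. Put
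\[
  \sH(c)=\{x\in\R_+^d:\;|x|\ge\mu^{-1}+c\},\qquad
  \varkappa(t)=\sqrt{2t^{-1}\log_2t}.
\]
By \cite[Th.~3.1]{IM}, the set $t^{-1/d}\sM_t$ eventually lies between
$\sH(\pm\gamma\sigma\varkappa(t))$ inside a fixed sector if
$\gamma>\mu^{-3/2}$, and outside it if $\gamma>\sqrt d\,\mu^{-3/2}$. At
the critical constants this two-piece envelope fails. We allow the width
of the envelope to vary freely from place to place.

\begin{definition}
  A function $\phi:\Rp\to[1,\infty)$ is a \emph{gauge} if
  \[
    \sup\{|\phi(x)^2-\phi(y)^2|:\;x\le y\le2x\}<\infty.
  \]
\end{definition}

No monotonicity is required. For a gauge $\phi$, define
\begin{gather*}
  \sH_t^\pm(\phi)=\left\{x\in\Rp:\;|x|\ge\mu^{-1}\pm
    \sigma\mu^{-3/2}t^{-1/2}\phi(t^{1/d}x)\right\},\\
  J(\phi,\cone)=\sum_{n\in\cone\cap\NN^d}
  \frac{e^{-\phi(n)^2/2}}{\phi(n)}
  \prod_{i=1}^d\min\left\{1,\frac{\phi(n)^2}{n^i}\right\}.
\end{gather*}

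\begin{theorem}[Integral test for renewal sets]
  \label{th:test}
  Assume \eqref{W}. Let $\phi$ be a gauge, and let $\cone$ be either
  $\R_+^d$ or a sector.
  \begin{enumerate}[(i)]
  \item If $J(\phi,\cone)<\infty$, then a.s., for all sufficiently large
    $t$,
    \begin{equation}
      \label{incl}
      \cone\cap\sH_t^+(\phi)\subset\cone\cap t^{-1/d}\sM_t
      \subset\sH_t^-(\phi).
    \end{equation}
  \item If $J(\phi,\cone)=\infty$, then a.s.\ each of the two inclusions
    in \eqref{incl} fails for arbitrarily large $t$.
  \end{enumerate}
\end{theorem}

Tests of this kind for the summation fields themselves have a long
history. Orey and Pruitt \cite{OP} treated the Brownian sheet, and Chan
and Lai \cite{CL} derived a Kolmogorov--Erd\H{o}s--Feller test for
multiple sums from moderate deviation approximations. The weight
$\phi^{2d-1}e^{-\phi^2/2}$ below is familiar from that work. We give an
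independent proof which needs only \eqref{W}, allows non-monotone
envelopes, and is valid up to the coordinate planes. The minima in $J$
reflect the effect of the lattice near these planes.

\begin{corollary}[Envelopes of constant width]
  \label{cor:radial}
  Assume \eqref{W}. Let $\psi:(0,\infty)\to[1,\infty)$ be measurable with
  $\sup_{s\le t\le2s}|\psi(s)^2-\psi(t)^2|<\infty$, and let
  $c_t=\sigma\mu^{-3/2}t^{-1/2}\psi(t)$. Put $m=1$ if $\cone$ is a sector
  and $m=d$ if $\cone=\R_+^d$. If
  \begin{equation}
    \label{integral}
    \int_1^\infty\psi(t)^{2d-1}e^{-\psi(t)^2/2}\,
    \frac{\log^{m-1}t}{t}\dd t<\infty,
  \end{equation}
  then $\cone\cap\sH(c_t)\subset\cone\cap t^{-1/d}\sM_t\subset\sH(-c_t)$
  a.s.\ for all large $t$. Otherwise, a.s.\ each inclusion fails for
  arbitrarily large $t$.
\end{corollary}

For $\psi(t)^2=2m\log_2t+b\log_3t$, condition \eqref{integral} holds
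exactly when $b>2d+1$. Thus Corollary~\ref{cor:radial} contains
\cite[Th.~3.1]{IM} and supplies the next term of the critical envelope.

The jump from $1$ to $\sqrt d$ at the boundary of a sector can be
replaced by a gradual transition. Measure the distance of a direction
from the diagonal by
\[
  R(x)=\frac{|x|^{1/d}}{\min_ix^i}\ge1,\qquad x\in\Rp.
\]

\begin{corollary}[Direction-dependent envelope]
  \label{cor:dir}
  Assume \eqref{W}, and let $b\ge0$ and
  \[
    \phi(x)^2=2\log_2|x|+2(d-1)\log_2R(x)+b\log_3|x|.
  \]
  Then \eqref{incl} with $\cone=\R_+^d$ holds a.s.\ for all large $t$ if
  and only if $b>2d+3$.
\end{corollary}

In directions with $\log R(x)=(\log t)^\theta$, $0\le\theta\le1$, the
half-width of this envelope is asymptotic to
$\sqrt{1+(d-1)\theta}\,\sigma\mu^{-3/2}\varkappa(t)$.

\begin{remark}
  For $\cone=\R_+^d$, condition \eqref{W} cannot be weakened. Suppose
  that \eqref{incl} eventually holds for $\phi(x)^2=3d\log_2|x|$, a gauge
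  with $J<\infty$. The last paragraph of the proof of
  Theorem~\ref{th:test} uses only $\sigma<\infty$ to turn large sums into
  violations of \eqref{incl}. Hence $S_n-\mu|n|$, and therefore also
  $\xi_n$, is $O(\sqrt{|n|\log_2|n|})$ a.s. By the Borel--Cantelli lemma,
  this forces \eqref{W}.
\end{remark}

\section{Laws of the iterated logarithm for distances}
\label{sec:metric}

Let $\rhoH$ be the Hausdorff distance, and let
$\rho_\triangle^K(F,G)=\lambda_d(K\cap(F\triangle G))$. Directions will
be indexed by the hyperboloid $\Sigma=\{u\in\Rp:\;|u|=1\}$. We equip it
with the measure $\nu$ which is Lebesgue measure in the coordinates
$\ln u^1,\dots,\ln u^{d-1}$. If $x=v^{1/d}u$ with $v>0$ and
$u\in\Sigma$, then $\mathrm{d}x=\mathrm{d}v\,\nu(\mathrm{d}u)$. Define
\[
  r_t(u)=\inf\{a>0:\;au\in t^{-1/d}\sM_t\},\qquad
  V(A)=\left(\int_A\int_A|u\wedge u'|\,\nu(\mathrm{d}u)\,
    \nu(\mathrm{d}u')\right)^{1/2}.
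\]
Let $\sK$ be the family of functions $u\mapsto\int_{[0,u]}f\dd\lambda_d$
on $\Sigma$ with $\int f^2\dd\lambda_d\le1$.

\begin{theorem}[LIL for renewal sets, functional and metric versions]
  \label{th:lil}
  Assume only that $\E\xi^2<\infty$. The following statements hold a.s.
  \begin{enumerate}[(i)]
  \item Every sequence $t_i\to\infty$ has a subsequence along which
    $(r_t^d-\mu^{-1})/(\sigma\mu^{-3/2}\varkappa(t))$ converges locally
    uniformly on $\Sigma$. The set of all such limits is $\sK$.
  \item $\displaystyle\limsup_{t\to\infty}
    \frac{\rhoH(t^{-1/d}\sM_t,\sH)}{\varkappa(t)}
    =d^{-1/2}\sigma\mu^{-1/2-1/d}$.
  \item Let $K$ be a sector, or a compact set with
    $\nu(\Sigma\cap\mu^{1/d}\partial K)=0$, and let
    $A=\Sigma\cap\mu^{1/d}K$. Then
    \[
      \limsup_{t\to\infty}
      \frac{\rho_\triangle^K(t^{-1/d}\sM_t,\sH)}{\varkappa(t)}
      =\sigma\mu^{-3/2}V(A).
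    \]
    For an arbitrary compact $K$, this holds with $\le$ in place of $=$.
  \end{enumerate}
\end{theorem}

Part (ii) was proved in \cite[Th.~3.3]{IM} under \eqref{W}. The same
theorem gives the upper bound in (iii) with $2L$ in place of $V(A)$, or
with $L$ if $\xi\ge0$, where $L\ge\nu(A)$ is the $\nu$-measure of the
base of the cone generated by $A$. Since
\[
  |u\wedge u'|=\exp\Big(-\tfrac12\sum_i|\ln u^i-\ln u'^i|\Big),
  \qquad u,u'\in\Sigma,
\]
we have $V(A)<\nu(A)$ whenever $\nu(A)>0$, and $V(A)\le C\nu(A)^{1/2}$.
So the earlier bound is not attained unless it is zero, and it has the
wrong order for wide sectors. For a planar sector,
$V(A)=\sqrt{2(L-1+e^{-L})}$.

We turn to lower limits. Let $W$ be a Brownian sheet, that is, a
continuous centred Gaussian field on $\R_+^d$ with covariance
$|x\wedge y|$. For a sector $\cone$, consider the seminorms
\[
  \|f\|_\HH=\sup_{u\in\Sigma}w(u)|f(u)|,\qquad
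  \|f\|_\cone=\int_{\cone\cap\Sigma}|f|\dd\nu,\qquad\text{where }\
  w(u)=\Big(\sum_i(u^i)^{-2}\Big)^{-1/2}.
\]
For $t>e$, let $\eps_\HH(t)$ and $\eps_\cone(t)$ be the quantiles of
order $1/\log t$ of $\|W\|_\HH$ and $\|W\|_\cone$. Let $\eps_m(t)$ be the
same quantile for the uniform norm of the $m$-parameter Brownian sheet on
$[0,1]^m$.

\begin{theorem}[Chung-type LIL for renewal sets]
  \label{th:chung}
  If \eqref{W} holds and $\cone$ is a sector, then a.s.
  \[
    \liminf_{t\to\infty}
    \frac{\sqrt t\,\rhoH(t^{-1/d}\sM_t,\sH)}{\eps_\HH(t)}
    =\sigma\mu^{-1/2-1/d},\qquad
    \liminf_{t\to\infty}
    \frac{\sqrt t\,\rho_\triangle^\cone(t^{-1/d}\sM_t,\sH)}{\eps_\cone(t)}
    =\sigma\mu^{-3/2}.
  \]
  Moreover, for large $t$,
  \begin{equation}
    \label{quant}
    c(\log_2t)^{-1/2}\le\eps_\cone(t)\le C\eps_\HH(t),\qquad
    \eps_\HH(t)\asymp\eps_{d-1}(t).
  \end{equation}
  If $d=2$, then
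  \begin{equation}
    \label{plane}
    \liminf_{t\to\infty}\sqrt{t\log_2t}\;\rhoH(t^{-1/2}\sM_t,\sH)
    =\frac{\pi^{3/2}}4\,\frac\sigma\mu\quad\text{a.s.}
  \end{equation}
\end{theorem}

The small ball exponent of the $m$-parameter sheet is at most
$C\eps^{-2}\log^{2m-1}(1/\eps)$ by \cite{DKLL}, and this is its exact
order for $m=2$ by \cite{Tal}. Therefore
\[
  \eps_\HH(t)\le C(\log_2t)^{-1/2}(\log_3t)^{d-3/2},
\]
and this bound is of the right order for $d=3$. Sharp bounds for all $m$
are the subject of the recent preprint \cite{BNU}, and \eqref{quant}
transfers any such bound to $\eps_\HH$. We do not obtain an explicit
asymptotic constant for $\eps_\HH$ when $d\ge3$. For $\eps_\cone$, our
bounds leave a power of $\log_3t$ undecided.

\section{Proofs for results in Section~\ref{sec:test}}
\label{sec:pf1}

Put $X_x=(S_x-\mu|x|)/\sigma$. All our claims depend only on the law of
$\xi$. We may therefore work on the probability space of
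Theorem~\ref{th:approx}, which also carries a Brownian sheet $W$.

For $k\in\ZZ^d$, write
\[
  2^k=(2^{k^1},\dots,2^{k^d}),\qquad [k]=\sum_ik^i,\qquad
  N_k=2^{[k]},\qquad B_k=\prod_i(2^{k^i-1},2^{k^i}].
\]
For $k\ge0$, let $Q_k=B_k\cap\NN^d$, and call $j=j(k)=[k]+1$ the
\emph{level} of $k$. The sets $Q_k$ partition $\NN^d$, and at most
$j^{d-1}$ indices have level $j$. For $n\in Q_k$, both $|n|$ and
$\card Q_k$ lie in $[2^{-d}N_k,N_k]$, and $\log_2|n|\sim\log j$. A set of
indices is \emph{sparse} if it has $O(j^{2/3})$ elements of level $j$.

Let $\Psi$ be the standard normal tail. We use two maximal inequalities:
\begin{gather}
  \label{levy}
  \P\Big\{\sup_{[0,y]}|W|>z\Big\}\le2^{d+1}\Psi\big(z/\sqrt{|y|}\big),\\
  \label{ms}
  \P\Big\{\max_{n\le m}\Big|\sum_{l\le n}\chi_l\Big|>z\Big\}
  \le C\,\P\Big\{\Big|\sum_{l\le m}\chi_l\Big|>z/C\Big\},
\end{gather}
where $(\chi_l)$ is any i.i.d.\ array and $C$ depends only on $d$. They
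follow by applying, in one coordinate after another, L\'evy's inequality
and Montgomery-Smith's inequality \cite{MS}. The latter is \eqref{ms}
with $d=1$ for i.i.d.\ vectors in a Banach space.

\begin{lemma}
  \label{lem:crude}
  If $\E\xi^2<\infty$, the following bounds hold a.s.
  \begin{enumerate}[(a)]
  \item $|X_y|\le C\sqrt{|y|}\,\log^d|y|$ for all $y\in\R_+^d$.
  \item Let $\Lambda(y)=\log(\sum_i|\ln y^i|)$. For all $y\in\Rp$ and all
    $y'$ with $\max_i|y'^i/y^i-1|\le\eps\le1$,
    \[
      |W(y)|\le C\sqrt{|y|\Lambda(y)},\qquad
      |W(y')-W(y)|\le C\eps^{1/3}\sqrt{|y|\Lambda(y)}.
    \]
  \end{enumerate}
\end{lemma}
\begin{proof}
  (a) By \eqref{ms} and Chebyshev's inequality, $\max_{n\le2^k}|X_n|$
  exceeds $\sqrt{N_k}\,j^d$ with probability at most $Cj^{-2d}$. This is
  summable over $k$, which gives the bound on $\NN^d$ and, by
  interpolation, for $y\ge\bar1$. For other $y\in\Rp$, use
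  \begin{equation}
    \label{thin}
    X_y=\lambda X_{y\vee\bar1},\qquad
    \lambda=|y|/|y\vee\bar1|\in(0,1],
  \end{equation}
  and the boundedness of $\sqrt\lambda\,(1+\ln(1/\lambda))^d$.

  (b) For $k\in\ZZ^d$, let $H_k$ be the H\"older seminorm of order $1/3$
  of $N_k^{-1/2}W(2^{k^1}x^1,\dots,2^{k^d}x^d)$ on $[0,2]^d$. These
  variables have the same law, with a Gaussian tail by Fernique's
  theorem. Hence a.s.\ $H_k^2\le C\log(\sum_i|k^i|)$ for all $k$. Apply
  this to the box $B_k$ containing $y$.
\end{proof}

If exactly one of the inequalities $S_y\ge t$ and $\mu|y|\ge t$ holds,
then $|\mu|y|-t|\le\sigma|X_y|$. So Lemma~\ref{lem:crude}(a) shows that
a.s., for large $t$,
\begin{equation}
  \label{shell}
  \big||x|-\mu^{-1}\big|\le Ct^{-1/2}\log^dt\qquad\text{for all }\
  x\in(t^{-1/d}\sM_t)\triangle\sH.
\end{equation}

The next two lemmas give the Gaussian part of the test. Put
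\[
  \pi_k(z)=z^{-1}e^{-z^2/2}\prod_i\min\{2^{k^i},z^2\}.
\]

\begin{lemma}
  \label{lem:box}
  For all $k\ge0$, $z\ge1$ and $D\subset Q_k$,
  \[
    c\,\frac{\card D}{N_k}\,\pi_k(z)\le
    \Prob{W(n)>z\sqrt{|n|}\text{ for some }n\in D}\le C\pi_k(z).
  \]
\end{lemma}
\begin{proof}
  Split the $i$th side of $Q_k$ into at most $\min\{2^{k^i},2z^2\}$ runs
  of consecutive integers, so that the ratio of two elements of a run is
  at most $1+z^{-2}$. By \eqref{levy}, each product of runs contributes
  at most $2^{d+1}\Psi(z(1+z^{-2})^{-d/2})\le C\Psi(z)$. This proves the
  upper bound.

  For the lower bound, let $U$ count the points $n\in D$ with
  $W(n)>z\sqrt{|n|}$. The correlation $\varrho$ of $W(n)$ and $W(m)$
  satisfies $1-\varrho\ge c\sum_i2^{-k^i}|n^i-m^i|$ for $n,m\in Q_k$. By
  considering the sum of the two normalised variables, we see that both
  points are counted with probability at most
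  \[
    \Psi\big(z\sqrt{2/(1+\varrho)}\big)\le
    \Psi(z)e^{-z^2(1-\varrho)/4}.
  \]
  Summation over $m$ gives $\E U^2\le C\,\E U\prod_i(1+2^{k^i}z^{-2})$.
  Now use $\Prob{U>0}\ge(\E U)^2/\E U^2$ and $\E U=\Psi(z)\card D$.
\end{proof}

\begin{lemma}
  \label{lem:bc}
  Let $(\sG_k)$ be a countable family of linear spaces of centred jointly
  Gaussian variables. Suppose that, for some $p$,
  \begin{equation}
    \label{riesz}
    \E\Big(\sum_kG_k\Big)^2\le p\sum_k\E G_k^2
  \end{equation}
  for every finite collection $G_k\in\sG_k$. If $E_k\in\sigma(\sG_k)$ and
  $\sum_k\P(E_k)=\infty$, then a.s.\ infinitely many $E_k$ occur.
  Condition \eqref{riesz} holds if $\sG_k$ is spanned by $W(n)$,
  $n\in Q_k$.
\end{lemma}
\begin{proof}
  We use the inequality of Chen, Dafnis and Paouris
  \cite[Th.~1(i)]{CDP}. It states that
  $\E\prod_kf_k(\Gamma_k)\le\prod_k(\E f_k(\Gamma_k)^p)^{1/p}$ for
  $f_k\ge0$ and finitely many centred jointly Gaussian vectors
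  $\Gamma_k$, provided that their joint covariance matrix is at most $p$
  times its block-diagonal part. Approximating by events that depend on
  finitely many variables, we get
  $\P(\bigcap_{k\in F}E_k^c)\le\prod_{k\in F}\P(E_k^c)^{1/p}$ for finite
  $F$. The first claim follows.

  For the second, write $G_k=\int f_k\dd W$. The function $f_k$ vanishes
  outside $(0,2^k]$ and is constant in $x^i$ on $(0,2^{k^i-1}]$. The
  Cauchy--Schwarz inequality on $(0,2^{k\wedge l}]$ therefore yields
  \[
    |\E G_kG_l|\le2^{d/2}\,2^{-\sum_i|k^i-l^i|/2}
    (\E G_k^2\,\E G_l^2)^{1/2},
  \]
  which implies \eqref{riesz}.
\end{proof}

A gauge satisfies
\begin{equation}
  \label{lip}
  |\phi(x)^2-\phi(y)^2|\le C\Big(1+\sum_i|\ln(x^i/y^i)|\Big).
\end{equation}
In particular, $\phi(n)^2=O(\log|n|)$ on $\NN^d$. A bounded change of
$z^2$ alters $\pi_k(z)$ by a bounded factor. Thus, with
$\phi_k=\phi(2^k)$,
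\begin{equation}
  \label{Jbox}
  J(\phi,\cone)\asymp\sum_{k\in\sI}\frac{\card(Q_k\cap\cone)}{N_k}\,
  \pi_k(\phi_k),\qquad
  \sI=\{k\ge0:\;Q_k\cap\cone\ne\emptyset\}.
\end{equation}
Suppose that $\cone$ is a sector. For large $j$ it contains $\asymp2^j$
lattice points with $2^{j-1}<|n|\le2^j$, and all their coordinates are
comparable with $2^{j/d}$. Hence
\begin{equation}
  \label{Jsec}
  J(\phi,\cone)<\infty\iff\sum_j\psi_j^{2d-1}e^{-\psi_j^2/2}<\infty,
  \qquad\psi_j=\phi(2^{j/d}\bar1).
\end{equation}
This condition is the same for all sectors. Also, $\sI$ has a bounded
number of elements at each level, and $\phi_k^2=\psi_j^2+O(1)$ for them.
Consequently, both for sectors and for $\R_+^d$, convergence of $J$
implies $\sum_{k\in\sI}\pi_k(\phi_k)<\infty$.

\begin{lemma}
  \label{lem:sums}
  Under the assumptions of Theorem~\ref{th:test}, the following hold a.s.
  \begin{enumerate}[(a)]
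  \item If $J(\phi,\cone)<\infty$ and $b>0$, then
    $X_n^2\le|n|(\phi(n)^2-b)$ for all but finitely many
    $n\in\cone\cap\NN^d$.
  \item If $J(\phi,\cone)=\infty$, then each of $X_n$ and $-X_n$ exceeds
    $\sqrt{|n|(\phi(n)^2+1)}$ for infinitely many $n\in\cone\cap\NN^d$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Call $k$ \emph{low} if $\phi_k^2<\log j$. For such $k$ we have
  $\pi_k(\phi_k)\ge cj^{-3/5}$. By Lemma~\ref{lem:crude}(b), whenever the
  estimate in Theorem~\ref{th:approx}(d) applies,
  \begin{equation}
    \label{close}
    X_n-W(n)=o(\sqrt{|n|})\qquad\text{and}\qquad X_n^2-W(n)^2=o(|n|).
  \end{equation}

  (a) Since $\sum_{k\in\sI}\pi_k(\phi_k)<\infty$, the low elements of
  $\sI$ form a sparse set, and $\phi_k\to\infty$ along $\sI$.
  Lemma~\ref{lem:box} and the Borel--Cantelli lemma give
  $W(n)^2\le|n|(\phi(n)^2-b-1)$ for all but finitely many $n\in\cone$.
  Suppose that $X_n^2>|n|(\phi(n)^2-b)$ for infinitely many $n\in\cone$.
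  If such an $n$ is large and its box is not low, then
  $|W(n)|\ge\frac12\sqrt{|n|\log_2|n|}$ by Theorem~\ref{th:approx}(c).
  So \eqref{close} holds along all these $n$, a contradiction.

  (b) There is a set $\sI'\subset\sI$ whose low elements form a sparse
  set and over which the series \eqref{Jbox} still diverges. For a
  sector, take $\sI'=\sI$. For $\R_+^d$, at each level with more than
  $j^{2/3}$ low indices, keep only $\lceil j^{2/3}\rceil$ of them. Every
  level altered in this way still contributes at least $c$, so divergence
  is preserved. By Lemmas~\ref{lem:box} and~\ref{lem:bc}, each of $W(n)$
  and $-W(n)$ exceeds $\sqrt{|n|(\phi(n)^2+2)}$ for infinitely many
  $n\in\cone\cap\bigcup_{k\in\sI'}Q_k$. Along these $n$, \eqref{close}
  applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:test}]
  (i) We first show that a.s.
  \begin{equation}
    \label{real}
    X_y^2\le|y|\big(\phi(y)^2-\tfrac12\big)\qquad
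    \text{for all }y\in\cone\text{ with large }|y|.
  \end{equation}
  Let $\lambda$ be as in \eqref{thin}. The values of $X$ and $|\cdot|$ at
  $y\vee\bar1$ are the same convex combination of their values at the
  vertices $n\ge\bar1$ of a unit cube. If $\cone$ is a sector, these
  vertices lie in a fixed larger sector, for which $J$ is also finite. By
  \eqref{lip}, $\phi(n)^2\le\phi(y)^2+C+C\ln(1/\lambda)$ with a
  deterministic $C$. Jensen's inequality and Lemma~\ref{lem:sums}(a) give
  \[
    X_y^2\le|y|\,\lambda\big(\phi(y)^2+C+C\ln(1/\lambda)-b\big).
  \]
  Choose $b$ so large that $\lambda(C+1+C\ln(1/\lambda)-b)\le\frac12$ for
  all $\lambda\in(0,1]$. The right-hand side is then at most
  $|y|(\lambda(\phi(y)^2-1)+\frac12)$, and \eqref{real} follows.

  Suppose that $x=t^{-1/d}y$ violates one of the inclusions in
  \eqref{incl}. Then either
  \[
    S_y<t\le\mu|y|-\sigma\sqrt{t/\mu}\,\phi(y)\qquad\text{or}\qquad
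    S_y\ge t>\mu|y|+\sigma\sqrt{t/\mu}\,\phi(y).
  \]
  In both cases $|X_y|>\sqrt{t/\mu}\,\phi(y)$. By \eqref{shell},
  $t/\mu=|y|(1+O(t^{-1/3}))$, and Lemma~\ref{lem:crude}(a) then shows
  that $\phi(y)=O(\log^dt)$. Hence $X_y^2>|y|(\phi(y)^2-\frac12)$ if $t$
  is large, contrary to \eqref{real}.

  (ii) By Lemma~\ref{lem:crude}(a) and \eqref{lip},
  $(S_n/\mu)\phi(n)^2=|n|\phi(n)^2+o(|n|)$. Let $n\in\cone$ be large. If
  $X_n>\sqrt{|n|(\phi(n)^2+1)}$, take $t=S_n$. Then $n\in\sM_t$ and
  $t-\mu|n|>\sigma\sqrt{t/\mu}\,\phi(n)$, so the right-hand inclusion
  fails. If $-X_n>\sqrt{|n|(\phi(n)^2+1)}$, take $t=S_n+1$. Then
  $n\notin\sM_t$ and $\mu|n|-t\ge\sigma\sqrt{t/\mu}\,\phi(n)$, so the
  left-hand inclusion fails. Lemma~\ref{lem:sums}(b) provides infinitely
  many points of each kind.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:radial} and~\ref{cor:dir}]
  Call $k$ \emph{central} if $\min_ik^i\ge j/(2d)$. We always have
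  $\pi_k(\phi_k)\le\phi_k^{2d-1}e^{-\phi_k^2/2}$, with equality for
  central $k$ of large level. There are $\asymp j^{d-1}$ central indices
  of level $j$.

  Let $\phi(x)=\psi(|x|)$. These observations, \eqref{Jbox} and
  \eqref{Jsec} show that $J(\phi,\cone)<\infty$ is equivalent to
  \eqref{integral}. All the inclusions in question can be violated only
  at points $x$ satisfying \eqref{shell}, and at such points
  $\phi(t^{1/d}x)^2=\psi(t)^2+O(1)$. Corollary~\ref{cor:radial} follows
  by applying Theorem~\ref{th:test} to the gauges
  $\max\{1,\phi^2\pm C\}^{1/2}$.

  For the gauge of Corollary~\ref{cor:dir},
  \[
    \phi_k^{2d-1}e^{-\phi_k^2/2}\asymp
    j^{-1}(\log j)^{d-1/2-b/2}\big(\log R(2^k)\big)^{1-d}.
  \]
  Here $\log R(2^k)\asymp1+\|k-d^{-1}[k]\bar1\|$, and the indices of a
  given level lie on a $(d-1)$-dimensional lattice. So the last factor
  sums to $\asymp\log j$ over all indices of level $j$, and also over the
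  central ones. Thus $J<\infty$ if and only if
  $\sum_jj^{-1}(\log j)^{d+1/2-b/2}<\infty$, that is, $b>2d+3$.
\end{proof}

\section{Proofs for results in Section~\ref{sec:metric}}
\label{sec:pf2}

Put $T=t/\mu$, $h=\sigma\mu^{-1/2}t^{-1/2}$ and
\[
  Y_t(x)=T^{-1/2}X_{T^{1/d}x},\qquad Z_t(x)=T^{-1/2}W(T^{1/d}x).
\]
Each $Z_t$ is a Brownian sheet. Multiplication by $\mu^{1/d}$ turns
$t^{-1/d}\sM_t$ and $\sH$ into
\[
  \sN_t=\{x\in\R_+^d:\;|x|+hY_t(x)\ge1\},\qquad
  \sN=\{x\in\R_+^d:\;|x|\ge1\}.
\]
For $u\in\Sigma$ we have $w(u)\le1/R(u)$ and
$\sum_i|\ln u^i|\le2d\ln R(u)$. Hence Lemma~\ref{lem:crude}(b) gives, for
large $t$ and $\max_i|x^i/u^i-1|\le\eps\le1$,
\begin{equation}
  \label{Zbound}
  |Z_t(u)|\le CR(u)^{1/4}\sqrt{\log_2t},\qquad
  |Z_t(x)-Z_t(u)|\le C\eps^{1/3}R(u)^{1/4}\sqrt{\log_2t}.
\end{equation}

\begin{lemma}[Gaussian approximation of renewal sets]
  \label{lem:geom}
  Let $a_t=\sqrt{\log_2t}$ if only $\E\xi^2<\infty$ is assumed, and
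  $a_t=1/\log_2t$ under \eqref{W}. Let $A\subset\Sigma$ be compact, and
  let $K_A=\{au:\;a>0,\ u\in A\}$. Then a.s.
  \begin{align}
    \label{repH}
    \sqrt t\,\rhoH(t^{-1/d}\sM_t,\sH)
    &=\sigma\mu^{-1/2-1/d}\|Z_t\|_\HH+o(a_t),\\
    \label{repr}
    \sqrt t\,(r_t(u)^d-\mu^{-1})
    &=-\sigma\mu^{-3/2}Z_t(u)+o(a_t)\quad\text{uniformly on }A,\\
    \label{repD}
    \sqrt t\,\rho_\triangle^{K_A}(t^{-1/d}\sM_t,\sH)
    &=\sigma\mu^{-3/2}\int_A|Z_t|\dd\nu+o(a_t).
  \end{align}
\end{lemma}
\begin{proof}
  Throughout, $t$ is large and $L_t=\log^{d+1}t$. By \eqref{shell},
  $\sN_t\triangle\sN$ lies in the shell $\{||x|-1|\le\delta_t\}$, where
  $\delta_t=Ch\log^dt$.

  Let $u\in\Sigma$, $R(u)\le2L_t$ and $\max_i|x^i/u^i-1|\le t^{-1/3}$.
  The value $Y_t(x)$ is a convex combination of values $T^{-1/2}X_n$ with
  $\max_i|n^i/(T^{1/d}u^i)-1|\le t^{-1/(2d)}$. By \eqref{Zbound} and part
  (a) or (b) of Theorem~\ref{th:approx}, there is a random $e_t=o(a_t)$
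  such that
  \begin{equation}
    \label{local}
    |Y_t(x)-Z_t(u)|\le e_tR(u)^{1/4}
  \end{equation}
  for all such $u$ and $x$. We may assume that $e_t\ge(\log t)^{-1/2}$.

  Apply \eqref{local} to $x=v^{1/d}u$ with $u\in A$ and
  $|v-1|\le\delta_t$. We find that $x\in\sN_t$ if
  $v>1-hZ_t(u)+Che_t$, and $x\notin\sN_t$ if $v<1-hZ_t(u)-Che_t$. Both
  thresholds lie inside the shell by \eqref{Zbound}, so the same is true
  for all $v>0$. This proves \eqref{repr} and, on integrating,
  \eqref{repD}.

  It remains to prove \eqref{repH}. Write $\Delta=\|Z_t\|_\HH$, so that
  $\Delta=O(\sqrt{\log_2t})$. The inward unit normal to $\sN$ at
  $u\in\Sigma$ is $\mathbf n=w(u)(1/u^1,\dots,1/u^d)$. If $R(u)\le2L_t$
  and $\|x-u\|\le2hL_t$, then $\max_i|x^i/u^i-1|\le4hL_t^2$. Expanding
  the product $|x|$ and using \eqref{local}, we obtain
  \begin{equation}
    \label{half}
    \begin{aligned}
      \big|w(u)(|x|-1)-\langle x-u,\mathbf n\rangle\big|&\le he_t,\\
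      \big|w(u)(|x|+hY_t(x)-1)-\langle x-u,\mathbf n\rangle
      -hw(u)Z_t(u)\big|&\le2he_t.
    \end{aligned}
  \end{equation}

  Let $x\in\sN_t\triangle\sN$. If $R(x)>L_t$, multiply the smallest
  coordinate of $x$ by $1+3\delta_t$. This moves $x$ by at most
  $6\delta_t/L_t\le he_t$, to a point beyond the shell, which belongs to
  both sets. If $R(x)\le L_t$, divide the smallest coordinate by $|x|$.
  This gives $u\in\Sigma$ with $R(u)\le2L_t$ and $\|x-u\|\le hL_t$. By
  \eqref{half}, the point $x+h(\Delta+3e_t)\mathbf n$ belongs to
  whichever of the two sets does not contain $x$. Thus
  $\rhoH(\sN_t,\sN)\le h(\Delta+3e_t)$.

  For the converse, we may suppose that $\Delta>2e_t$. By
  \eqref{Zbound}, $w(u)|Z_t(u)|\le e_t$ when $R(u)>L_t$. So the supremum
  defining $\Delta$ is attained at some $u$ with $R(u)\le L_t$. If
  $Z_t(u)>0$, then $u-h(\Delta-2e_t)\mathbf n\in\sN_t$ by \eqref{half},
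  and this point is at distance $h(\Delta-2e_t)$ from the convex set
  $\sN$. If $Z_t(u)<0$, then the open ball of radius $h(\Delta-2e_t)$
  centred at $u\in\sN$ misses $\sN_t$. Hence
  $\rhoH(\sN_t,\sN)\ge h(\Delta-2e_t)$, and \eqref{repH} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lil}]
  Strassen's law for the Brownian sheet (see \cite{Wich,BP}) says that
  a.s.\ $Z_t/\sqrt{2\log_2t}$ is relatively compact as $t\to\infty$ for
  uniform convergence on bounded sets. Its limit points are the functions
  $x\mapsto\int_{[0,x]}f\dd\lambda_d$ with $\int f^2\dd\lambda_d\le1$.
  Together with \eqref{repr} and the symmetry of $\sK$, this proves (i).

  By \eqref{Zbound}, the points with $R(u)>r$ contribute at most
  $Cr^{-3/4}$ to $\|Z_t\|_\HH/\sqrt{2\log_2t}$. The upper limit of this
  ratio is therefore $\sup_{g\in\sK}\|g\|_\HH$. Since
  $\sup_{g\in\sK}|g(u)|=1$ and $\max_\Sigma w=d^{-1/2}$, part (ii)
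  follows from \eqref{repH}.

  For compact $A\subset\Sigma$, put $F(x)=\nu\{u\in A:\;u\ge x\}$. We may
  take $f\ge0$ in the supremum below, so Fubini's theorem gives
  \[
    \sup_{g\in\sK}\int_A|g|\dd\nu=\sup_f\int fF\dd\lambda_d
    =\Big(\int F^2\dd\lambda_d\Big)^{1/2}=V(A).
  \]
  In view of \eqref{repD}, this proves (iii) for the cones $K_A$, and so
  for sectors. Now let $K$ be compact. Take a compact neighbourhood $A'$
  of $A$ in $\Sigma$ and a compact set
  $A''\subset\Sigma\cap\mu^{1/d}\operatorname{int}K$. For large $t$, we
  have $K_{A''}\subset K\subset K_{A'}$ within the shell \eqref{shell}.
  Letting $A'$ decrease and $A''$ increase completes the proof.
\end{proof}

Put $\beta_\HH(\eps)=-\ln\Prob{\|W\|_\HH\le\eps}$. Define $\beta_\cone$
and $\beta_m$ in the same way from $\|W\|_\cone$ and from the uniform
norm of the $m$-parameter sheet on $[0,1]^m$. Each of these seminorms is
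a countable supremum of absolute values of jointly Gaussian variables. So
the following finite-dimensional facts apply to them by monotone
approximation. Anderson's inequality says that adding an independent
centred Gaussian field cannot increase the probability of a symmetric
convex set. Royen's inequality \cite{Roy} says that such sets are
positively correlated under a centred Gaussian measure $\gamma$. The
(B)-inequality \cite{CFM} says that $s\mapsto\ln\gamma(e^sD)$ is concave
for each such set $D$.

\begin{lemma}
  \label{lem:ball}
  For all small $\eps$,
  \[
    \beta_{d-1}(C\eps)\le\beta_\HH(\eps)\le\beta_{d-1}(c\eps),\qquad
    c\eps^{-2}\le\beta_\cone(\eps)\le\beta_\HH(c\eps).
  \]
  If $d=2$, then $\beta_\HH(\eps)\sim\pi^3/(16\eps^2)$ as $\eps\to0$.
\end{lemma}
\begin{proof}
  We regard $W$ also as a white noise on $\R_+^d$. Consider the points
  $u\in\Sigma$ with $1\le u^i\le2$ for $i<d$. The noise in
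  $(1,2]^{d-1}\times(0,2^{1-d}]$ contributes to $W(u)$ a multiple of a
  $(d-1)$-parameter sheet evaluated at $(u^1-1,\dots,u^{d-1}-1)$.
  Anderson's inequality yields $\beta_\HH(\eps)\ge\beta_{d-1}(C\eps)$.

  Similarly, on a small coordinate box in $\cone\cap\Sigma$ with
  $u\ge a$, where $a^1$ is the least value of $u^1$, the noise in
  $(a^1,\infty)\times\prod_{i\ge2}(0,a^i]$ contributes a multiple of a
  Brownian motion evaluated at $u^1-a^1$. The $L^1$ small ball exponent
  of Brownian motion is of order $\eps^{-2}$, see \cite{LS}. Hence
  $\beta_\cone(\eps)\ge c\eps^{-2}$. The upper bound on $\beta_\cone$
  follows from $\|f\|_\cone\le C\|f\|_\HH$.

  To bound $\beta_\HH$ from above, first cut $[0,1]^m$ into $M$ equal
  slabs. The increments of the sheet over these slabs are independent
  rescaled sheets, so $\beta_m(\eps)\ge M\beta_m(2\sqrt M\eps)$. It
  follows that
  \begin{equation}
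    \label{scale}
    \beta_m(\lambda\eps)\le8\lambda^{-2}\beta_m(\eps),\qquad
    \lambda\ge1,\ \eps>0.
  \end{equation}
  The set $\Sigma$ is covered by the boxes $B_k$ with $k\in\ZZ^d$ and
  $0\le[k]<d$. On $\Sigma\cap B_k$ we have $w\le2^{\min_ik^i}\le1$. Put
  $D_k=\{x\in[0,2^k]:\;|x|\le1\}$. For $u\in\Sigma\cap B_k$, the box
  $[0,u]$ lies in $D_k$, and no point of $D_k$ exceeds $u$ in every
  coordinate. By inclusion and exclusion,
  \[
    W(u)=\sum_{I\subsetneq\{1,\dots,d\}}(-1)^{\card I}\,
    W\big(D_k\cap\{x:\;x^i>u^i\text{ for }i\in I\}\big).
  \]
  Replacing $D_k$ by $[0,2^k]$ in one term amounts to adding an
  independent field. After a linear change of each coordinate, the result
  is $\sqrt{N_k}$ times a sheet with at most $d-1$ parameters. Anderson's
  and Royen's inequalities and \eqref{scale} now give
  \[
    \beta_\HH(\eps)\le2^d\sum_k\beta_{d-1}\big(c\eps2^{-\min_ik^i}\big)
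    \le C\beta_{d-1}(c\eps)\sum_k4^{\min_ik^i}.
  \]
  The last series converges, and \eqref{scale} absorbs the constant
  factor into the argument.

  Finally, let $d=2$ and $u=(\sqrt{\tan\theta},\sqrt{\cot\theta})$ for
  $0<\theta<\pi/2$. The process $y(\theta)=w(u)W(u)$ has covariance
  $\sin\theta\cos\theta'$ for $\theta\le\theta'$. This is the Dirichlet
  Green function of $-\partial^2-1$ on $[0,\pi/2]$. So the coefficients
  of $y$ in the orthonormal sine basis are independent with variances
  $(4m^2-1)^{-1}$, $m\ge1$. For the Brownian bridge on $[0,\pi/2]$ the
  variances are $(4m^2)^{-1}$. The law of $y$ therefore has a density
  proportional to $\exp(\frac12\int y^2)$ with respect to the law of the
  bridge. This density is bounded above and below on $\{\sup|y|\le1\}$.
  The classical asymptotics for the bridge gives
  $\beta_\HH(\eps)\sim\frac{\pi^2}{8\eps^2}\cdot\frac\pi2$.
\end{proof}

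\begin{proof}[Proof of Theorem~\ref{th:chung}]
  Let $\|\cdot\|$ now denote either $\|\cdot\|_\HH$ or $\|\cdot\|_\cone$,
  with the corresponding $\beta$ and $\eps(t)$. The function
  $F(s)=\beta(e^{-s})$ is finite, positive and convex, and it increases
  from $0$ to $\infty$. It is thus continuous and strictly increasing,
  and $\beta(\eps(t))=\ln\ln t$. Lemma~\ref{lem:ball} gives
  \eqref{quant}. For $d=2$ it also gives
  $\eps_\HH(t)\sim\frac14\pi^{3/2}(\log_2t)^{-1/2}$. Since
  $1/\log_2t=o(\eps(t))$, all remaining claims will follow from
  Lemma~\ref{lem:geom} once we show that
  \begin{equation}
    \label{gchung}
    \liminf_{t\to\infty}\|Z_t\|/\eps(t)=1\quad\text{a.s.}
  \end{equation}

  Fix $\lambda>1$ and put $s_j=\ln(1/\eps(e^j))$. Then $F(s_j)=\ln j$ and
  $0<s_j\le C\log_2j$ for large $j$. By convexity,
  \[
    F(s_j+\ln\lambda)\ge F(s_j)+\frac{F(s_j)-F(0)}{s_j}\ln\lambda
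    \ge\ln j+c\,\frac{\log j}{\log_2j}.
  \]
  With $m_j=\lceil\log^9j\rceil$, the series
  $\sum_jm_j\Prob{\|W\|\le\eps(e^j)/\lambda}$ therefore converges. So
  a.s., for large $j$, we have $\|Z_t\|>\eps(e^j)/\lambda$ at all points
  $t=e^{j+i/m_j}$, $0\le i<m_j$. Note that
  $Z_{t'}(u)=(t/t')^{1/2}Z_t((t'/t)^{1/d}u)$. By \eqref{Zbound}, between
  consecutive points $\|Z_t\|$ varies by
  $O(m_j^{-1/3}\sqrt{\log j})=o(\eps(e^j))$. As $\eps(\cdot)$ decreases,
  the lower limit in \eqref{gchung} is at least $1/\lambda$.

  For the opposite inequality, take $t_j=\mu e^{dj}$. The events
  $\{\|Z_{t_j}\|\le\eps(t_j)\}$ have probabilities $1/\log t_j$, which
  form a divergent series. By Lemma~\ref{lem:bc}, it suffices to verify
  \eqref{riesz} for the spaces $\sG_j$ spanned by $Z_{t_j}(u)$,
  $u\in\Sigma$.

  The field $U(s)=e^{-[s]/2}W(e^{s^1},\dots,e^{s^d})$, where
  $[s]=\sum_is^i$, is stationary with spectral density
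  $f(\omega)=c\prod_i(1+4(\omega^i)^2)^{-1}$. Moreover,
  $Z_{t_j}(u)=U(\ln u+j\bar1)$, with the logarithm taken coordinatewise.
  For $G_j\in\sG_j$, we thus have
  \[
    \E\Big(\sum_jG_j\Big)^2=\int\Big|\sum_jP_j(\omega)
    e^{\mathrm ij[\omega]}\Big|^2f(\omega)\dd\omega,\qquad
    \E G_j^2=\int|P_j|^2f\dd\omega,
  \]
  where $P_j$ is a linear combination of the functions
  $e^{\mathrm i\langle\omega,\ln u\rangle}$, $u\in\Sigma$. These
  functions are invariant under $\omega\mapsto\omega+\theta\bar1$, while
  $f(\omega+\theta\bar1)\le Cf(\omega)$ for $0\le\theta\le2\pi/d$. Make
  this substitution in the first integral and average over $\theta$. The
  orthogonality of the functions $e^{\mathrm ijd\theta}$ gives
  \eqref{riesz}.
\end{proof}

\section{Appendix: strong approximation of multiple sums}

We keep the notation of Section~\ref{sec:pf1}. Under \eqref{W},
individual summands may be too large for a uniform approximation of the
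accuracy that an integral test requires. Part (d) below shows that such
summands avoid the places that matter. The idea goes back to Feller's
treatment of the case $d=1$ in \cite{Fel}. The Skorokhod embedding was
applied to multiple sums by Bass and Pyke \cite{BP}.

\begin{theorem}
  \label{th:approx}
  Let $\E\xi^2<\infty$. The array $(\xi_n)$ and a Brownian sheet $W$ can
  be defined on one probability space so that a.s., as $|n|\to\infty$ in
  $\NN^d$,
  \begin{enumerate}[(a)]
  \item $X_n-W(n)=o\big(R(n)^{1/4}\sqrt{|n|\log_2|n|}\big)$.
  \end{enumerate}
  If \eqref{W} holds, then also, a.s.,
  \begin{enumerate}[(a)]
    \setcounter{enumi}{1}
  \item $X_n-W(n)=o\big(R(n)^{1/4}\sqrt{|n|}/\log_2|n|\big)$;
  \item $X_n-W(n)=o\big(\sqrt{|n|\log_2|n|}\big)$;
  \item $X_n-W(n)=O\big(\sqrt{|n|}\log^{-\delta}|n|\big)$ over all $n$
    such that $|W(n)|\ge\frac12\sqrt{|n|\log_2|n|}$ or
    $n\in\bigcup_{k\in\sI}Q_k$. Here $\sI$ is any given deterministic
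    sparse set, and $\delta>0$ depends only on $d$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Put $\eta=(\xi-\mu)/\sigma$, $\eta_n=(\xi_n-\mu)/\sigma$,
  $\zeta=1+|\eta|$ and
  \[
    \gamma=2^{-2d-7},\qquad\delta=\frac{\gamma}{32d},\qquad
    b_k=\sqrt{N_k}\,j^{-\gamma},\qquad
    v_k=\E\eta^2\ind\{|\eta|>b_k\}.
  \]
  The numbers $b_k$ increase with the level and $v_k\to0$. Under
  \eqref{W}, $v_k\le Cj^{-1/2}$. For $n\in Q_k$, let $\eta_n'$ be
  $\eta_n\ind\{|\eta_n|\le b_k\}$ minus its mean, and let
  $\eta_n''=\eta_n-\eta_n'$. The variance of $\eta_n''$ is at most $v_k$.
  The variance $s_k^2$ of $\eta_n'$ satisfies $0\le1-s_k\le2v_k$.

  For an array $(\chi_n)$, write
  \[
    M_k(\chi)=\max_{n\in Q_k}\Big|\sum_{m\in Q_k,\ m\le n}\chi_m\Big|.
  \]
  Then $|\sum_{m\le n}\chi_m|\le\sum_{0\le l\le k}M_l(\chi)$ for
  $n\le2^k$. Put $R_k=R(2^k)$, so that $R(n)\asymp R_k$ on $Q_k$ and
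  $R_l\le2^{[k-l]}R_k$ for $l\le k$. We will use weights
  $z_k=\sqrt{N_k}R_k^\alpha\ell(j)$, where $\alpha\in\{0,\frac14\}$ and
  $\ell(j)$ is a real power of $j$ or of $\log j$. They tend to infinity
  and satisfy $z_l\le C2^{-[k-l]/5}z_k$ for $l\le k$. Hence a bound
  $O(z_k)$ or $o(z_k)$ for $M_k(\chi)$ implies the same bound for
  $\max_{n\le2^k}|\sum_{m\le n}\chi_m|$. We use this without further
  comment.

  \emph{Step 1: coupling the truncated variables.}
  We construct $W$ so that its increments $g_n$ over the cubes
  $(n-\bar1,n]$ satisfy
  \begin{equation}
    \label{Lp}
    \|M_k(\eta'-s_kg)\|_{L^p}\le C_p\sqrt{N_k}\,j^{-2\delta}
    \qquad\text{for all }p\ge4.
  \end{equation}
  We may assume that $s_k>0$. Let $\theta=j^{-\gamma}$, and let $q$ be
  the largest power of two not exceeding $\theta^{-1/(4d)}$. Divide each
  side of $Q_k$ into $q$ equal parts, or into single points if it has
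  fewer than $q$ points. This gives at most $q^d$ cells. Since
  $|\eta_n'|\le2b_k$, we have
  $N_k\E|\eta_n'|^p\le C_pN_k^{p/2}\theta^{p-2}$.

  For a cell $\Gamma$, the Skorokhod embedding \cite[Th.~A.1]{HH}
  represents $\sum_{n\in\Gamma}\eta_n'$ as $B(\tau)$. Here $B$ is a
  Brownian motion, and the stopping time $\tau$ is a sum of $\card\Gamma$
  i.i.d.\ variables with mean $s_k^2$ and $r$th moment at most
  $C_r\E|\eta_n'|^{2r}$. The Burkholder--Davis--Gundy and Rosenthal
  inequalities give
  \[
    \E|B(\tau)-B(\E\tau)|^p\le C\,\E|\tau-\E\tau|^{p/2}
    \le C\big((N_k\E|\eta_n'|^4)^{p/4}+N_k\E|\eta_n'|^p\big)
    \le C(N_k\theta)^{p/2}.
  \]
  Set $\sum_{n\in\Gamma}g_n=B(\E\tau)/s_k$, independently for all cells
  of all boxes. Then generate the individual $\eta_n$ and $g_n$, and
  finally $W$, from the appropriate conditional laws.

  For $n\in Q_k$, the set $\{m\in Q_k:\;m\le n\}$ is a disjoint union of
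  whole cells and at most $d$ rectangles. Each rectangle lies in a slab,
  obtained from $Q_k$ by replacing one side with one of its $q$ parts,
  and has the same lowest corner as that slab. The whole cells contribute
  at most $Cq^d\sqrt{N_k\theta}$ in $L^p$. For a fixed slab, \eqref{ms}
  and Rosenthal's inequality bound the $L^p$ norm of the largest
  rectangular sum of $\eta'$ or $g$ by
  $C\sqrt{N_k}(q^{-1/2}+\theta^{1/2})\le C\sqrt{N_k/q}$. There are at
  most $dq$ slabs, so the maximum over all of them has norm at most
  $Cq^{1/p}\sqrt{N_k/q}$. The total is at most
  $C\sqrt{N_k}(q^d\theta^{1/2}+q^{-1/4})\le
  C\sqrt{N_k}\,\theta^{1/(16d)}$, which is \eqref{Lp}.

  Taking $p$ large in \eqref{Lp}, we get
  $M_k(\eta'-s_kg)=O(\sqrt{N_k}\,j^{-\delta})$ a.s. By \eqref{levy},
  $M_k(g)=O(\sqrt{N_k\log j})$ a.s. Thus
  $M_k(\eta'-g)=o(\sqrt{N_k\log j})$. Under \eqref{W}, we may replace
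  $s_k$ by $1$ in \eqref{Lp}. Writing $X_n'=\sum_{m\le n}\eta_m'$, we
  then have
  \begin{equation}
    \label{fine}
    \max_{n\le2^k}|X_n'-W(n)|=O(\sqrt{N_k}\,j^{-\delta})
    \quad\text{a.s.\ and in every }L^p.
  \end{equation}

  \emph{Step 2: the remainder.}
  The Fuk--Nagaev inequality \cite[Cor.~1.8]{Nag} says that a sum of $N$
  centred i.i.d.\ variables $\chi_i$ with variance at most $v$ exceeds
  $z$ with probability at most $e^{-cz^2/(Nv)}+CNz^{-3}\E|\chi_1|^3$.
  Apply it after truncation at $z$. Truncation shifts the mean of the sum
  by at most $Nv/z\le z/2$, unless $z^2<2Nv$, in which case the bound
  below is trivial. Together with \eqref{ms} and
  $|\eta_n''|\le1+|\eta_n|$, this gives
  \begin{equation}
    \label{FN}
    \Prob{M_k(\eta'')>z}\le C\exp\Big(-\frac{cz^2}{N_kv_k}\Big)
    +CN_k\,\E\min\{1,\zeta^3/z^3\}.
  \end{equation}
  Take $z=\eps z_k$ with $\eps>0$, where $z_k$ equals
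  \[
    R_k^{1/4}\sqrt{N_k\log j},\qquad R_k^{1/4}\sqrt{N_k}/\log j,\qquad
    \sqrt{N_k\log j}
  \]
  in cases (a), (b) and (c), respectively. The exponential terms are
  summable over $k$, because $v_k\to0$ and, in case (b),
  $v_k\le Cj^{-1/2}$. For the other terms, use the estimate
  \[
    \sum_jj^m2^j\min\big\{1,y^3(2^j\log^aj)^{-3/2}\big\}
    \le Cy^2(\log y)^m(\log_2y)^{-a},\qquad y>0.
  \]
  It holds for $m\ge0$ and real $a$, since the terms decay geometrically
  on both sides of the index at which $2^j\log^aj$ crosses $y^2$.

  In case (c), take $m=d-1$, $a=1$ and apply \eqref{W}. In cases (a) and
  (b), note that each level has at most $C(1+r)^{d-1}$ indices with
  $2^r\le R_k<2^{r+1}$. Take $m=0$, $y=C2^{-r/4}\zeta/\eps$, and $a=1$ or
  $a=-2$, respectively. The sum over $k$ is then at most a constant times
  $\sum_r(1+r)^{d-1}2^{-r/2}$, multiplied by $\E\zeta^2$ in case (a) and
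  by $\E\zeta^2(\log_2\zeta)^2$ in case (b). These are finite. Hence
  $M_k(\eta'')=o(z_k)$ a.s.\ in all three cases. Combined with Step~1,
  this proves (a)--(c).

  \emph{Step 3: large summands.}
  Assume \eqref{W}. Say that $l$ is \emph{near} $k$ if $0\le l\le k$ and
  $[k-l]\le4\log j$. Let $A_k$ be the event that $|\eta_m|>b_l$ for some
  $l$ near $k$ and some $m\in Q_l$. By case (c) of Step~2, the indices
  $l\le k$ that are not near $k$ contribute
  $O(\sqrt{N_k\log j}\,2^{-\log j})=O(\sqrt{N_k}\,j^{-1/2})$ to
  $\sum_{l\le k}M_l(\eta'')$. If $A_k$ does not occur and $l$ is near
  $k$, then $\eta''$ is constant on $Q_l$ and
  \[
    M_l(\eta'')\le N_lv_l/b_l\le C\sqrt{N_l}\,j(l)^{-1/4}.
  \]
  In view of \eqref{fine}, the estimate in (d) thus holds on all boxes
  $Q_k$ for which $A_k$ fails.

  Put $p_i=2^i\,\P\{|\eta|>2^{(i-1)/2}i^{-\gamma}\}$. The union bound for
  $A_k$ is
  \[
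    \P(A_k)\le\sum_{l\text{ near }k}N_l\Prob{|\eta|>b_l}
    \le P_j:=C\log^dj\sum_{j-4\log j\le i\le j}p_i,
  \]
  where the last sum is over positive $i$. By \eqref{W},
  \begin{equation}
    \label{jumps}
    \sum_jj^{d-1-4\gamma}P_j\le C\sum_ii^{d-1-3\gamma}p_i
    \le C\,\E\big[\zeta^2\log^{d-1-\gamma}\zeta\big]<\infty.
  \end{equation}
  Since $\frac23<d-1-4\gamma$, a.s.\ only finitely many $A_k$ with
  $k\in\sI$ occur.

  It remains to treat the points at which $W$ is large. Let
  $y_k=2^{-d-1}\sqrt{N_k\log j}$ and
  $D_k=\{\max_{n\le2^k}|X_n'|>y_k\}$. If $j$ is large and
  $|W(n)|\ge\frac12\sqrt{|n|\log_2|n|}$ for some $n\in Q_k$, then $D_k$
  occurs by \eqref{fine}. Deleting one summand $\eta_m'$ changes each
  $X_n'$, $n\le2^k$, by at most $2b_k=o(y_k)$, and makes these sums
  independent of $\eta_m$. Therefore, by \eqref{levy} and \eqref{fine},
  \begin{align*}
    \P(A_k\cap D_k)&\le P_j\,\P\Big\{\max_{n\le2^k}|X_n'|>y_k-4b_k\Big\}\\
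    &\le P_j\Big(2^{d+1}e^{-y_k^2/(8N_k)}+Cj^{-1}\Big)
    \le Cj^{-4\gamma}P_j
  \end{align*}
  for large $j$. By \eqref{jumps}, these probabilities are summable over
  $k$. So a.s.\ $A_k$ fails for all but finitely many $k$ for which $D_k$
  occurs, and (d) follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP}
R.~F. Bass and R.~Pyke.
Functional law of the iterated logarithm and uniform central limit
theorem for partial-sum processes indexed by sets.
\emph{Ann. Probab.} 12 (1984), 13--34.

\bibitem{BNU}
D.~Bilyk, S.~Neumayer and T.~Ullrich.
The small ball problem for the Brownian sheet: sharp bounds via entropy
numbers in $L_\infty$. arXiv:2611.09495 (2026).

\bibitem{CL}
H.~P. Chan and T.~L. Lai.
Maxima of asymptotically Gaussian random fields and moderate deviation
approximations to boundary crossing probabilities of sums of random
variables with multidimensional indices.
\emph{Ann. Probab.} 34 (2006), 80--121.

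\bibitem{CDP}
W.-K. Chen, N.~Dafnis and G.~Paouris.
Improved H\"older and reverse H\"older inequalities for Gaussian random
vectors. \emph{Adv. Math.} 280 (2015), 643--689; arXiv:1306.2410.

\bibitem{CFM}
D.~Cordero-Erausquin, M.~Fradelizi and B.~Maurey.
The (B) conjecture for the Gaussian measure of dilates of symmetric
convex sets and related problems.
\emph{J. Funct. Anal.} 214 (2004), 410--427.

\bibitem{DKLL}
T.~Dunker, T.~K\"uhn, M.~Lifshits and W.~Linde.
Metric entropy of integration operators and small ball probabilities for
the Brownian sheet. \emph{J. Approx. Theory} 101 (1999), 63--77.

\bibitem{Fel}
W.~Feller.
The law of the iterated logarithm for identically distributed random
variables. \emph{Ann. of Math.} 47 (1946), 631--638.

\bibitem{Gut}
A.~Gut.
Strong laws for independent identically distributed random variables
indexed by a sector. \emph{Ann. Probab.} 11 (1983), 569--577.

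\bibitem{HH}
P.~Hall and C.~C. Heyde.
\emph{Martingale Limit Theory and Its Application}.
Academic Press, New York, 1980.

\bibitem{IM}
A.~Ilienko and I.~Molchanov.
Limit theorems for multidimensional renewal sets.
arXiv:1708.03779 (2017).

\bibitem{LS}
W.~V. Li and Q.-M. Shao.
Gaussian processes: inequalities, small ball probabilities and
applications. In \emph{Handbook of Statistics}, vol.~19,
North-Holland, 2001, 533--597.

\bibitem{MS}
S.~J. Montgomery-Smith.
Comparison of sums of independent identically distributed random vectors.
\emph{Probab. Math. Statist.} 14 (1993), 281--285.

\bibitem{Nag}
S.~V. Nagaev.
Large deviations of sums of independent random variables.
\emph{Ann. Probab.} 7 (1979), 745--789.

\bibitem{OP}
S.~Orey and W.~E. Pruitt.
Sample functions of the $N$-parameter Wiener process.
\emph{Ann. Probab.} 1 (1973), 138--163.

\bibitem{Roy}
T.~Royen.
A simple proof of the Gaussian correlation conjecture extended to some
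multivariate gamma distributions.
\emph{Far East J. Theor. Stat.} 48 (2014), 139--145.

\bibitem{Tal}
M.~Talagrand.
The small ball problem for the Brownian sheet.
\emph{Ann. Probab.} 22 (1994), 1331--1354.

\bibitem{Wich}
M.~J. Wichura.
Some Strassen-type laws of the iterated logarithm for multiparameter
stochastic processes with independent increments.
\emph{Ann. Probab.} 1 (1973), 272--296.

\end{thebibliography}

\end{document}
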